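# A sharp phase transition for $G$-Wishart priors beyond decomposable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $G$-Wishart distribution is the standard conjugate prior for Gaussian graphical models. Work on non-decomposable graphs has concentrated on sampling from it and computing its normalizing constant, and little is known about what it asserts about the variables. We show that it has a sharp phase transition. Let the scale matrix be the identity, and let $G$ be an Erdős–Rényi graph with $p$ vertices and mean degree $c$. The largest eigenvalue of the correlation matrix is $o(p)$ when $c$ is below an explicit critical value, and of order $p$ when $c$ is above it. Above the threshold, therefore, a sparse graph produces a latent factor shared by a positive fraction of the variables. For the default prior the critical mean degree is $\sqrt\pi/\Gamma(5/4)^2\approx2.157$. The same threshold decides whether a widely used closed-form approximation to the normalizing constant is asymptotically correct. We also show that the factor never appears on two-dimensional lattices, and that on good expanders it appears in the posterior for every data set of small enough size. Finally, we give a conjugate family, with one extra shape parameter per vertex, that removes the factor from the prior on every graph of bounded mean degree.

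## 1 Introduction

Bayesian analysis of a Gaussian graphical model starts from a prior for the precision matrix $\Omega$. The prior is supported on the cone $\mathbb P_G$ of positive definite matrices that vanish at the non-edges of a graph $G$. The usual choice is the $G$-Wishart distribution (Dawid and Lauritzen, 1993; Roverato, 2002), with density proportional to $|\Omega|^{\delta/2}\exp(-\operatorname{tr}(\Omega U)/2)$. When $G$ is decomposable, this law is assembled from local pieces on the cliques, and it can be handled in closed form.

Much effort has gone into removing the assumption of decomposability. Samplers for general graphs were given by Asci and Piccioni (2007), Wang and Carvalho (2010) and Mitsakakis et al. (2011). Khare, Rajaratnam and Saha (2015) introduced multiple shape parameters, together with a tractable Gibbs sampler on the class of Generalized Bartlett graphs. For the normalizing constant, Atay-Kayis and Massam (2005) gave a Monte Carlo method and Uhler et al. (2018) an exact but intricate expression. Mohammadi et al. (2023) proposed a closed-form approximation, which is used in the package BDgraph. They bound its error when the paths between the ends of an edge are disjoint, and they need a technical assumption otherwise. Gehrmann and Tjelmeland (2026) report that a viable general method is still lacking.

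A structural question lies behind these computational ones. On a tree, correlations multiply along paths and fade with distance. Does a $G$-Wishart matrix on a large, sparse, non-decomposable graph still behave in this local way?

In this paper we answer the question for the most common prior on graphs, in which edges are included independently. Take $U=I$ and mean degree $c$, and put

$$
c_*(\delta)=\begin{cases}\dfrac{\sqrt\pi\,\Gamma\big((\delta+3)/2\big)}{\Gamma\big((\delta+4)/4\big)^2},&0<\delta\le2,\\[3mm] \delta+1,&\delta\ge2.\end{cases}\tag{1.1}
$$

For $c<c_*(\delta)$, two typical variables are asymptotically uncorrelated, and the tree formula gives the log normalizing constant up to $o(p)$. For $c>c_*(\delta)$, the correlation matrix has an eigenvalue of order $p$, and the tree formula is too small by a factor exponential in $p$. We call the appearance of this eigenvalue *condensation*. To our knowledge, no such transition has been established for the $G$-Wishart distribution. The proof uses a new conjugate family, which also provides a remedy.

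Several ingredients come from elsewhere. Adding one vertex at a time is the cavity method (Talagrand, 2011), and our coordinates for a column are essentially those of Wang (2012). Suppressing correlations by a small perturbation is in the spirit of Montanari (2008). Critical points given by a minimized fractional moment occur for localization and polymers on trees (Abou-Chacra et al., 1973; Derrida and Spohn, 1988), and for the smoothing transform (Durrett and Liggett, 1983). The closest relative of our model is the random positive definite operator of Sabot et al. (2017), in which only the diagonal is random. The associated reinforced process has a transition on trees (Basdevant and Singh, 2012) and obeys a Mermin–Wagner theorem in two dimensions (Bauerschmidt et al., 2019). None of these results is used in our proofs.

The paper proceeds as follows. Section 2 fixes notation. Section 3 introduces the vertex-weighted $G$-Wishart distributions. Section 4 proves the main result, Theorem 2. Section 5 treats lattices and expanders, and Section 6 gives applications. Four longer proofs are placed in the Supplemental Document.

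## 2 Preliminaries

### 2.1 Graph theoretic preliminaries

Let $G=(V,E)$ with $V=\{1,\dots,p\}$. We write $N(x)$ for the set of neighbours of $x$, and $d_x$ for its degree. The effective conductance between $x$ and a set $A\not\ni x$ is

$$
\operatorname{Cap}(x,A)=\min\Big\{\sum_{uy\in E}(f_u-f_y)^2:\ f_x=1,\ f=0\text{ on }A\Big\}.
$$

In the random graph $\mathcal G(p,q)$, each edge is present independently with probability $q$. If $pq\to c>1$, the largest component has $(\zeta+o(1))p$ vertices for some $\zeta=\zeta(c)>0$, and every other component has $o(p)$ vertices, with probability tending to one (Erdős and Rényi, 1960).

For $c>1$ these graphs lie outside the Generalized Bartlett class with probability tending to one. Indeed, a Generalized Bartlett graph has a decomposable cover whose cliques contain no three independent vertices of $G$ (Khare et al., 2015, Lemma 2). If $G$ contains no $K_4$, such cliques have at most eight vertices. But the treewidth of $\mathcal G(p,c/p)$ is of order $p$ (Lee et al., 2012).

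### 2.2 Matrix theoretic preliminaries

For $\Omega\in\mathbb P_G$, let $\Sigma=\Omega^{-1}$ and let $\rho$ be the correlation matrix of $\Sigma$. Put $\gamma_x=1/\Sigma_{xx}$. Let $\operatorname{Var}(x\mid A)$ be the conditional variance of coordinate $x$ given the coordinates in $A$, under $N(0,\Sigma)$. Then

$$
\operatorname{Var}(x\mid A)^{-1}=\min\{f^T\Omega f:\ f_x=1,\ f=0\text{ on }A\}.\tag{2.1}
$$

In particular, $\gamma_x$ is a concave function of $\Omega$, and $\gamma_x\le\Omega_{xx}$. The mean squared correlation $m=p^{-2}\sum_{x,y}\rho_{xy}^2$ satisfies

$$
m\le\lambda_{\max}(\rho)/p\le\sqrt m.\tag{2.2}
$$

Fix a vertex $x$, and put $H=G-x$ and $N=N(x)$. Primes denote quantities computed from the submatrix $\Omega_H$, so that $\Sigma'=\Omega_H^{-1}$. Define

$$
g_u=\Omega_{ux}/\sqrt{\gamma'_u}\quad(u\in N),\qquad \xi_y=\gamma_x^{-1/2}\sum_{u\in N}\rho'_{yu}g_u\quad(y\ne x).
$$

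The map $\Omega\mapsto(\Omega_H,g,\gamma_x)$ is a bijection onto $\mathbb P_H\times\mathbb R^N\times(0,\infty)$, and $d\Omega=\prod_{u\in N}\sqrt{\gamma_u'}\,d\Omega_H\,dg\,d\gamma_x$. Block inversion gives $|\Omega|=|\Omega_H|\gamma_x$ and $\Omega_{xx}=\gamma_x+g^T\rho'_Ng$. It also gives, for $y,z\neq x$,

$$
\gamma_y=\frac{\gamma_y'}{1+\xi_y^2},\qquad \rho_{xy}^2=\frac{\xi_y^2}{1+\xi_y^2},\qquad \rho_{yz}=\frac{\rho'_{yz}+\xi_y\xi_z}{\sqrt{(1+\xi_y^2)(1+\xi_z^2)}}.\tag{2.3}
$$

Hence

$$
|\rho_{yz}|\le|\rho'_{yz}|+|\xi_y|\,|\rho_{xz}|.\tag{2.4}
$$

### 2.3 The $G$-Wishart distribution and condensation

We follow the parametrization of Khare et al. (2015), in which $\delta>0$. Throughout,

$$
b=\delta+2,\qquad \mu=\mathbb E\sqrt{\chi^2_b}.
$$

Many authors call $b$ the shape parameter, and the default choice $b=3$ is $\delta=1$. We write $\pi_G$ for the $G$-Wishart law with $U=I$, and $I_G=\int_{\mathbb P_G}|\Omega|^{\delta/2}e^{-\operatorname{tr}\Omega/2}\,d\Omega$ for its normalizing constant. After $n$ observations with sample covariance $S$, the parameters $(\delta,U)$ become $(\delta+n,U+nS)$.

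**Definition 1.** A sequence of laws for $\Omega$, with $p\to\infty$, is *diffuse* if $\lambda_{\max}(\rho)/p\to0$ in probability. It *condenses* if

$$
\lim_{\varepsilon\downarrow0}\limsup_{p\to\infty}P\big(\lambda_{\max}(\rho)<\varepsilon p\big)=0.
$$

By (2.2), $m$ may replace $\lambda_{\max}(\rho)/p$ in both definitions.

We use the inequality of Brascamp and Lieb (1976), in its version for convex domains (Bobkov and Ledoux, 2000). If $e^{-\Psi}$ is a probability density on an open convex set, and $\Psi$ is $C^2$ with positive definite Hessian, then every square integrable $C^1$ function $F$ satisfies $\operatorname{Var}F\le\mathbb E\langle(\nabla^2\Psi)^{-1}\nabla F,\nabla F\rangle$.

## 3 Vertex-weighted $G$-Wishart distributions

### 3.1 Definition

**Definition 2.** For $\tau_1,\dots,\tau_p\ge0$, the *vertex-weighted $G$-Wishart distribution* has density on $\mathbb P_G$ proportional to

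$$
|\Omega|^{\delta/2}\prod_{x}\gamma_x^{\tau_x/2}\exp\big(-\operatorname{tr}(\Omega U)/2\big).
$$

We write $\pi_G^\tau$ for this law when $U=I$.

The density is integrable because $\gamma_x\le\Omega_{xx}$, and it is log-concave by (2.1). The family is conjugate, with $\tau$ unchanged by the data. Unlike the generalized $G$-Wishart family of Khare et al. (2015), it needs no ordering of the vertices.

In the coordinates of Section 2.2, the density of $\pi^\tau_G$ is proportional to

$$
\pi_H^\tau(\Omega_H)\prod_{u\in N}\sqrt{\gamma_u'}\;e^{-g^T\rho'_Ng/2}\;\gamma_x^{(b+\tau_x)/2-1}e^{-\gamma_x/2}\;e^{-\Lambda/2},\tag{3.1}
$$

where $\Lambda=\sum_{y\ne x}\tau_y\log(1+\xi_y^2)$. Put $M_x=\sum_{y\ne x}\tau_y\rho_{xy}^2$. By (2.3), $M_x\le\Lambda$.

### 3.2 Some properties of the vertex-weighted distribution

**Lemma 1.** *Under $\pi_G^\tau$ the following hold.*

*(a) The diagonal entries are independent, and $\Omega_{xx}\sim\chi^2_{b+\tau_x+d_x}$.*

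*(b) The variable $\gamma_x$ is stochastically larger than $\chi_b^2$. If $\tau=0$, then $\gamma_x\sim\chi^2_b$, independently of $(\Omega_H,g)$.*

*Proof.* For (a), write $\Omega_{xy}=R_{xy}\sqrt{\Omega_{xx}\Omega_{yy}}$. The Jacobian is $\prod_x\Omega_{xx}^{d_x/2}$, and $\gamma_x=\Omega_{xx}/(R^{-1})_{xx}$, so the density factorizes. For (b), note that $\gamma_x^{\tau_x/2}e^{-\Lambda/2}$ in (3.1) is nondecreasing in $\gamma_x$, and is constant if $\tau=0$. ∎

With $(\Omega_H,g)$ fixed, $\gamma_x\partial_{\gamma_x}\Lambda=-M_x$. Integration by parts in (3.1) therefore gives

$$
\mathbb E\big[(\gamma_x-b-\tau_x-M_x)F\big]=2\,\mathbb E\big[\gamma_x\partial_{\gamma_x}F\big].\tag{3.2}
$$

We apply this only to functions $F$ that grow at most logarithmically in $\gamma_x$ and $1/\gamma_x$, so there are no boundary terms.

**Theorem 1.** *On every graph, under $\pi_G^\tau$,*

$$
\mathbb EM_x=\mathbb E\gamma_x-b-\tau_x\le d_x,\qquad \mathbb EM_x^2\le\mathbb E\gamma_x^2.
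$$

*If all the weights equal $\tau>0$ and the mean degree is $\bar d$, then $\mathbb Em\le(1+\bar d/\tau)/p$.*

*Proof.* Take $F=1$ in (3.2), and use $\gamma_x\le\Omega_{xx}$ with Lemma 1(a). Averaging over $x$ gives the bound on $\mathbb Em$.

Next take $F=M_x$. By (2.3), $\gamma_x\partial_{\gamma_x}M_x\ge-M_x$. Hence $\mathbb EM_x^2\le\mathbb E[\gamma_xM_x]-(b-2)\mathbb EM_x\le\mathbb E[\gamma_xM_x]$, and the Cauchy–Schwarz inequality finishes the proof. ∎

Thus, on graphs of bounded mean degree, any common weight with $p\tau\to\infty$ makes the prior diffuse.

**Lemma 2.** *Under any vertex-weighted $G$-Wishart law the following hold.*

*(a) The covariance matrix of $(\sqrt{\gamma_y})_{y\in V}$ has largest eigenvalue at most $(2\delta)^{-1}\big(\sum_{y,z}\mathbb E[\gamma_y\gamma_z\rho_{yz}^4]\big)^{1/2}$.*

*(b) If $\mathbb Em\ge\varepsilon>0$, then $P(m<t)$ is bounded by a function of $(t,\varepsilon,\delta)$ that tends to $0$ as $t\downarrow0$.*

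*Proof.* For a direction $B$, put $\hat B=\Sigma^{1/2}B\Sigma^{1/2}$. The Hessian of minus the log density is at least $(\delta/2)\|\hat B\|_F^2$. So if the derivative of $F$ in every direction $B$ is at most $L(\Omega)\|\hat B\|_F$, then $\operatorname{Var}F\le(2/\delta)\mathbb EL^2$.

The derivative of $\log\gamma_y$ is $e_y^T\hat Be_y$, where $e_y$ is the normalized $y$-th column of $\Sigma^{1/2}$. Since $e_y^Te_z=\rho_{yz}$,

$$
\operatorname{Var}\sum_ya_y\sqrt{\gamma_y}\le\frac1{2\delta}\sum_{y,z}a_ya_z\,\mathbb E\big[\sqrt{\gamma_y\gamma_z}\,\rho_{yz}^2\big].
$$

Bounding the operator norm by the Frobenius norm gives (a).

For (b), write $p^2m=\operatorname{tr}(D\Sigma D\Sigma)$ with $D=\operatorname{diag}(\gamma)$. Each of the four factors contributes at most $\|\hat B\|_{op}\,p^2m$ to the derivative. Hence $\operatorname{Var}\log m\le32/\delta$. Since $m\le1$, we have $P(m\ge\varepsilon/2)\ge\varepsilon/2$. Chebyshev's inequality now gives a lower bound on $\mathbb E\log m$, and a second application gives (b). ∎

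The next lemma carries information from $\pi_G^\tau$ back to $\pi_G$. Its proof is in Supplemental Section A.1.

**Lemma 3.** *On every graph, if all the weights equal $\tau>0$, then*

$$
\mathbb E_{\pi_G}m\le C_\delta\Big\{\Big(\tau+\frac1p\sum_x\mathbb E_{\pi_G^\tau}M_x\Big)^{1/2}+\frac1{p\tau}\Big\}^{1/3}.
$$

## 4 The condensation threshold on random graphs

### 4.1 Preliminaries and statement

Let $W=\chi_1^2/\chi^2_{b+1}$, with independent numerator and denominator. Then

$$
\mathbb EW^s=\frac{\Gamma(s+\frac12)\,\Gamma(\frac{b+1}2-s)}{\Gamma(\frac12)\,\Gamma(\frac{b+1}2)}.
$$

This function is log-convex and symmetric about $b/4$. From now on let $s=\min(1,b/4)$, which is its minimizer on $[0,1]$, and let $\theta=\mathbb EW^s$. Then $\theta\le1$, and $c_*(\delta)=1/\theta$ is the constant in (1.1).

**Theorem 2.** *Let $\delta>0$ and $G\sim\mathcal G(p,c/p)$. Given $G$, let $\Omega\sim\pi_G$.*

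*(a) If $c<c_*(\delta)$, the sequence is diffuse.*

*(b) If $c>c_*(\delta)$, the sequence condenses. Moreover, $p\lambda_{\min}(\Omega)$ is bounded in probability.*

Informally, as long as correlations are small, the squared correlation of a new vertex with a distant one is $W$ times the sum of those of its neighbours. This recursion contracts when $c\theta<1$ and expands when $c\theta>1$. For (a) we must also rule out a jump to large correlations, where the recursion does not apply. The vertex weights do this.

### 4.2 Adding one vertex

Let $pq\to c$, and give all vertices a common weight $\tau=\tau_p\to0$, possibly $\tau=0$. Take $x=p$, so that $H\sim\mathcal G(p-1,q)$. Put

$$
w_y=\frac{\sqrt{\gamma_y}}{\mathbb E_{\pi_G^\tau}\sqrt{\gamma_y}},\qquad w'_u=\frac{\sqrt{\gamma'_u}}{\mathbb E_{\pi_H^\tau}\sqrt{\gamma'_u}}.
$$

By Lemma 1, $w_y\le\sqrt{\Omega_{yy}}/\mu$ and $w'_u\le\sqrt{\Omega_{uu}}/\mu$.

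We compare three laws for $(H,N,\Omega_H,g,\gamma_x)$, or equivalently for $(G,\Omega)$.

- Under $P$, we have $G\sim\mathcal G(p,q)$ and $\Omega\sim\pi_G^\tau$.
- Under $\widetilde P$, we have $G\sim\mathcal G(p,q)$. Given $G$, the density is (3.1) with $e^{-\Lambda/2}$ replaced by $\sqrt{\gamma_x}$. When $\tau=0$, this means $d\widetilde P=w_x\,dP$.
- Under $Q$, we have $H\sim\mathcal G(p-1,q)$ and $\Omega_H\sim\pi_H^\tau$. Given these, each vertex $u$ joins $N$ independently with probability $q_u=qw'_u/(1-q+qw'_u)$. Finally, the $g_u$ are standard normal and $\gamma_x\sim\chi^2_{b+1}$, all independent.

**Lemma 4.** *Let $\mathcal H$ be an event determined by $H$ such that $\mathbb E_Q[1_{\mathcal H}m']\to0$. Then the total variation distance between the restrictions of $\widetilde P$ and $Q$ to $\mathcal H$ tends to $0$. Moreover, the covariance matrix $C_H$ of $(w'_u)$ under $\pi_H^\tau$ satisfies $1_{\mathcal H}\lambda_{\max}(C_H)/p\to0$ in probability.*

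The proof is in Supplemental Section A.2.

### 4.3 Below the threshold

*Proof of Theorem 2(a).* Call a sequence $(q_p,\tau_p)$ admissible if $pq_p\to c$, $\tau_p\to0$ and $p\tau_p\to\infty$. Let $a$ be the supremum, over admissible sequences, of $\limsup_p\mathbb E_P[w_xM_x^s]$.

By Lemma 1 and Theorem 1, $w_x$ is bounded in every $L^r(P)$, and $M_x$ is bounded in $L^2(P)$. So $w_xM_x^s$ is uniformly integrable and $a<\infty$. We show that $a\le c\theta a$.

Fix an admissible sequence. Theorem 1 gives $\mathbb E_Qm'\to0$, so Lemma 4 applies with $\mathcal H$ the whole space. Let $\psi(t)=\min(t^s,K)$ for a constant $K$.

Given $G$, the law $w_x\,dP$ has density proportional to $e^{-\Lambda/2}$ with respect to $\widetilde P$. An increasing and a decreasing function of $\Lambda$ are negatively correlated. Hence

$$
\mathbb E_P[w_x\psi(M_x)]\le\mathbb E_P[w_x\psi(\Lambda)]\le\mathbb E_{\widetilde P}\,\psi(\Lambda)\le\mathbb E_Q\Lambda^s+o(1).
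$$

Let $v_u=\sqrt\tau\,(\rho'_{yu})_{y\neq x}$, so that $\|v_u\|^2=\tau+M'_u$. Then

$$
\Lambda\le\tau\sum_{y\neq x}\xi_y^2=\gamma_x^{-1}\Big\|\sum_{u\in N}g_uv_u\Big\|^2.
$$

Average over the signs of the $g_u$ using Jensen's inequality, and then use the subadditivity of $t^s$. This gives

$$
\mathbb E_Q\Lambda^s\le\theta\,\mathbb E_Q\sum_uq_u(\tau+M_u')^s\le\frac{\theta q}{1-q}\sum_u\mathbb E_Q\big[w_u'\big(\tau^s+(M_u')^s\big)\big].
$$

The same parameters, used for graphs on $p-1$ vertices, form an admissible sequence. So the right side has upper limit at most $c\theta a$. Letting $K\to\infty$ gives $a\le c\theta a$, and since $c\theta<1$ we get $a=0$.

Now take $q=c/p$ and $\tau=p^{-1/2}$. By Lemma 1, $1/w_x$ is bounded in probability. So $M_x\to0$ in probability, and then $\mathbb E_PM_x\to0$ by the $L^2$ bound. Average Lemma 3 over $G$, using Jensen's inequality. The result is that $\mathbb Em\to0$ under the unweighted prior. ∎

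### 4.4 Above the threshold

Here the correlations have no known scale, so we normalize them by means of a test function. The function is constructed in Supplemental Section A.3.

**Lemma 5.** *Suppose $c\theta>1$. There are constants $\kappa>1$ and $h_0>0$, and a bounded increasing concave function $\varphi$, with the following properties.*

*(a) $\varphi(0)=0$, $\varphi(\infty)\ge1$, and $t\mapsto\varphi(t^2)$ is Lipschitz.*

*(b) Let $X_u\ge0$ be finitely many numbers. Let $N$ contain each index $u$ independently with probability $q_u$, and let $W$ be independent of $N$. If $\sum_uq_u\varphi(X_u)\le h_0$, then*

$$
\mathbb E\,\varphi\Big(W\sum_{u\in N}X_u\Big)\ge\frac\kappa c\sum_uq_u\varphi(X_u).
$$

*Proof of Theorem 2(b).* Take $\tau=0$, so that $w_y=\sqrt{\gamma_y}/\mu$. Note that $c>1/\theta\ge1$. For a graph $\Gamma$, write $e(\Gamma)=\mathbb E_{\pi_\Gamma}m$. Define

$$
\alpha=\sup\,\limsup_{p\to\infty}P\big(e(G)\le\varepsilon_p\big),
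$$

where the supremum is over all sequences with $pq_p\to c$ and $\varepsilon_p\to0$. If $\alpha=0$, then $e(G)$ is bounded away from zero in probability, and Lemma 2(b) gives condensation.

Suppose instead that $\alpha>0$, and fix $\beta\in(0,\alpha)$. Choose $q_p$, $\varepsilon_p$ and a subsequence along which the event $\mathcal H=\{e(H)\le\varepsilon_p\}$ has probability at least $\beta$. Lemma 4 applies to $\mathcal H$. Fix also $0<h'<h<\min(\zeta/4,h_0/c)$, and take $z=1$.

*Step 1: correlations in $G$ are also small.* Under $Q$,

$$
\mathbb E\Big[\frac{\gamma_x}p\sum_y\xi_y^2\,\Big|\,H,\Omega_H\Big]=\frac1p\sum_uq_u\sum_y(\rho'_{yu})^2\le C\Big(\frac1p\sum_u(w_u')^2\Big)^{1/2}(m')^{1/2}.
$$

So on $\mathcal H$ we have $p^{-1}\sum_y\xi_y^2\to0$ in $Q$-probability. By exchangeability, $\xi_z\to0$ as well. By (2.4), $m\to0$ on $\mathcal H$ in $Q$-probability, and hence in $\widetilde P$-probability. It also does so in $P$-probability, since $w_x$ has a fixed law under $P$ with no atom at $0$.

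Thus $\mathbb E_P[1_{\mathcal H}e(G)]\to0$. So there is a sequence $\tilde\varepsilon_p\to0$ such that the event $\mathcal F=\{e(G)\le\tilde\varepsilon_p\}$ satisfies $P(\mathcal H\setminus\mathcal F)\to0$. By the definition of $\alpha$, we have $\limsup P(\mathcal F)\le\alpha$.

Let $\mathcal B_G$ be the event that the component of $z$ in $G$ has at least $\zeta p/2$ vertices, and define $\mathcal B_H\subset\mathcal B_G$ likewise. The events $\mathcal F$ and $\mathcal H$ are invariant under relabelling of $G$ and $H$ respectively. Therefore

$$
P(\mathcal F\cap\mathcal B_G)\le\zeta\alpha+o(1),\qquad P(\mathcal H\cap\mathcal B_H)\ge\zeta\beta-o(1).
$$

*Step 2: an upper bound from symmetry.* For $t\in[0,\infty]$ put

$$
\Phi(t)=\frac1p\sum_{y\ne z}w_y\,\varphi(t\rho_{yz}^2),
$$

with the convention $\infty\cdot0=0$. This function is continuous and nondecreasing. Let $t^*$ be the largest $t$ with $\Phi(t)\le h$. Under $P$, the vertices other than $z$ are exchangeable. Hence

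$$
\mathbb E_{\widetilde P}\big[1_{\mathcal F\cap\mathcal B_G}\,\varphi(t^*\rho_{xz}^2)\big]=\frac p{p-1}\,\mathbb E_P\big[1_{\mathcal F\cap\mathcal B_G}\Phi(t^*)\big]\le h\zeta\alpha+o(1).\tag{4.1}
$$

*Step 3: comparison of scales.* In this step and the next, limits are in $Q$-probability on $\mathcal H\cap\mathcal B_H$. Put

$$
\Phi'(t)=\frac1p\sum_{y\ne x,z}w_y'\,\varphi\big(t(\rho'_{yz})^2\big).
$$

If $y$ is in the component of $z$, then $\Sigma'_{yz}$ is a rational function on $\mathbb P_H$ that is not identically zero. So $\rho'_{yz}\ne0$ almost surely. The bound on $C_H$ in Lemma 4 now gives $\Phi'(\infty)\ge\zeta/2-o(1)$. Hence, with probability tending to one, there is a finite $t'$ with $\Phi'(t')=h'$. It depends only on $(H,\Omega_H)$.

Fix $K$ and let $t''=\min(t',K/\rho_{xz}^2)$. By (2.3) and (2.4), $w_y\le w'_y$ and

$$
\sqrt{t''}\,|\rho_{yz}|\le\sqrt{t'}\,|\rho'_{yz}|+\sqrt K\,|\xi_y|.
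$$

Lemma 5(a), the Cauchy–Schwarz inequality and Step 1 give

$$
\Phi(t'')\le h'+\frac{C\sqrt K}p\sum_yw_y'|\xi_y|+\frac{\varphi(\infty)w_x}p=h'+o(1).
$$

So $t^*\ge t''$ with probability tending to one. On that event, by (2.3) and the concavity of $\varphi$,

$$
\varphi(t^*\rho_{xz}^2)\ge\frac{\varphi(t'\xi_z^2)}{1+\xi_z^2}-\big(\varphi(\infty)-\varphi(K)\big).\tag{4.2}
$$

*Step 4: a lower bound from the recursion.* Under $Q$, given $(H,\Omega_H,N)$, the variable $\xi_z^2$ has the law of $W\sum_{u\in N}(\rho'_{uz})^2$. Put $X_u=t'(\rho'_{uz})^2$ for $u\ne z$, and $X_z=0$. Since $\sum_u|q_u-qw'_u|\to0$, we have $\sum_uq_u\varphi(X_u)=ch'+o(1)$. Lemma 5(b) gives

$$
\mathbb E_Q\big[\varphi(t'\xi_z^2)\mid H,\Omega_H\big]\ge\kappa h'-o(1).
$$

Combine this with (4.1), (4.2), Step 1 and Lemma 4. We obtain

$$
\kappa h'\zeta\beta-\big(\varphi(\infty)-\varphi(K)\big)\le h\zeta\alpha.
$$

Let $K\to\infty$, $h\downarrow h'$ and $\beta\uparrow\alpha$. Then $\kappa\le1$, a contradiction. Hence $\alpha=0$.

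For the last assertion, let $A=\{y:\Sigma_{yy}\ge\varepsilon\}$. Then

$$
\lambda_{\max}(\Sigma)\ge\varepsilon\lambda_{\max}(\rho_A)\ge\varepsilon\big(\lambda_{\max}(\rho)-|A^c|\big).
$$

Since $\mathbb E|A^c|/p=P(\chi_b^2>1/\varepsilon)$ can be made arbitrarily small, $\lambda_{\max}(\Sigma)/p$ is bounded away from zero in probability. ∎

## 5 Classes of deterministic graphs

The degree alone does not decide condensation. We show this with two classes of graphs.

### 5.1 Two-dimensional lattices

**Theorem 3.** *Let $G$ have maximum degree $\Delta$, and let $\Omega\sim\pi_G$. For every vertex $x$ and nonempty set $A\not\ni x$,*

$$
\mathbb E\Big[1-\frac{\operatorname{Var}(x\mid A)}{\Sigma_{xx}}\Big]\le\frac{\Delta+b+2b/\delta}{\delta}\operatorname{Cap}(x,A).
$$

*Proof.* Let $v_y=\Sigma_{xy}/\Sigma_{xx}$. The vector $v$ and the off-diagonal entries of $\Omega$ are functions of $(\Omega_H,g)$, so they are independent of $\gamma_x$.

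Since $\Sigma_{yy}\ge\Sigma_{xy}^2/\Sigma_{xx}$, we have $P(\gamma_y\le\varepsilon)\ge P(\gamma_x\le\varepsilon v_y^2)$. Both $\gamma_x$ and $\gamma_y$ are $\chi_b^2$. Divide by $\varepsilon^{b/2}$ and let $\varepsilon\downarrow0$. Fatou's lemma gives $\mathbb E|v_y|^b\le1$.

Let $f$ attain $\operatorname{Cap}(x,A)$, and let $fv$ denote the entrywise product. The vector $\Omega v$ equals $\gamma_x$ at $x$ and vanishes elsewhere. So (2.1) gives

$$
\operatorname{Var}(x\mid A)^{-1}\le(fv)^T\Omega(fv)=\gamma_x-\sum_{uy\in E}\Omega_{uy}v_uv_y(f_u-f_y)^2.
$$

Therefore

$$
1-\frac{\operatorname{Var}(x\mid A)}{\Sigma_{xx}}\le\frac1{\gamma_x}\sum_{uy\in E}|\Omega_{uy}v_uv_y|\,(f_u-f_y)^2.
$$

Now $\mathbb E\gamma_x^{-1}=1/\delta$. Apply Hölder's inequality with exponents $(r,b,b)$, where $r=b/\delta$. Finally, $|\Omega_{uy}|\le\sqrt{\Omega_{uu}\Omega_{yy}}$ and $\|\chi_k^2\|_r\le k+2r$, so $\|\Omega_{uy}\|_r\le b+\Delta+2r$. ∎

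Taking $A=\{y\}$ bounds $\mathbb E\rho_{xy}^2$. Suppose that $V\subset\mathbb Z^2$ and that the edges have bounded length. A logarithmic cutoff function gives $\operatorname{Cap}(x,\{y\})\le C/\log(2+|x-y|)$, and hence $\mathbb Em=O(1/\log p)$. Such priors are diffuse for every $\delta>0$, however large the fixed neighbourhoods are.

### 5.2 Expanders

**Theorem 4.** *Let $G$ be $\Delta$-regular, with second largest adjacency eigenvalue at most $\lambda\Delta$, where $0\le\lambda<1$. For every scale matrix $U$, the $G$-Wishart distribution satisfies $\mathbb Em\ge1/(\delta+3)-\lambda$.*

*Proof.* Rescaling the variables does not change $\rho$, so assume that $U$ has unit diagonal. Given $\Omega_H$, the vector $g$ is Gaussian with covariance $(\rho'_N)^{-1}$ and some mean, and $\gamma_x\sim\chi_b^2$ independently. So for $y\in N$, the variable $\sqrt{\gamma_x}\,\xi_y$ is normal with variance one. Hence $\rho_{xy}^2$ is stochastically larger than $\chi_1^2/(\chi_1^2+\chi_b^2)$, which has mean $1/(b+1)$.

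The matrix $(\rho_{xy}^2)$ is positive semidefinite with trace $p$. The adjacency matrix divided by $\Delta$ is at most $\lambda I+\mathbf 1\mathbf 1^T/p$ in the positive semidefinite order. So the average of $\rho_{xy}^2$ over the edges is at most $\lambda+m$. ∎

Because $U$ is arbitrary, the theorem applies to posteriors. A random $\Delta$-regular graph has $\lambda\le2/\sqrt\Delta$ with probability tending to one (Friedman, 2008). If $\Delta>4(\delta+n+3)^2$, then Lemma 2(b) shows that the posterior condenses for every data set of size $n$, even pure noise.

## 6 Illustrations and Applications

### 6.1 Closed-form approximations to the normalizing constant

If $G$ is a forest, then $I_G$ equals

$$
\widehat I_G=\big(2^{b/2}\Gamma(b/2)\big)^p\,r^{|E|},\qquad r=\sqrt{2\pi}\,\mu=\frac{2\sqrt\pi\,\Gamma((b+1)/2)}{\Gamma(b/2)}.
$$

For a non-edge $xy$, put $T_{xy}(G)=I_{G+xy}/(rI_G)$. When $x$ and $y$ have no common neighbour, the approximation of Mohammadi et al. (2023) replaces $T_{xy}$ by $1$. In a sparse random graph this covers all but a vanishing fraction of pairs. The approximation multiplies the Bayes factor in favour of the edge by $T_{xy}$.

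**Theorem 5.** *Let $G\sim\mathcal G(p,c/p)$, and let $T=T_{12}(G-12)$, where $G-12$ is $G$ with the edge $12$ removed if present. Then $T\ge1$, and the following hold.*

*(a) If $c<c_*(\delta)$, then $T\to1$ and $p^{-1}\log(I_G/\widehat I_G)\to0$ in probability.*

*(b) If $c>c_*(\delta)$, then $\liminf\mathbb E\log T>0$. Moreover, there is $\varepsilon>0$ such that $I_G\ge e^{\varepsilon p}\,\widehat I_G$ with probability tending to one.*

The proof is in Supplemental Section A.4. Part (a) justifies the closed form on graphs whose treewidth is of order $p$. Part (b) shows that the range in (a) cannot be extended past $c_*(\delta)$.

### 6.2 Default priors and simulation designs

Some values of the threshold are as follows.

| $\delta$ | $\downarrow0$ | $1$ (default) | $2$ | $8$ |
|---|---|---|---|---|
| $c_*(\delta)$ | $\pi/2$ | $2.157$ | $3$ | $9$ |

With the default shape, an expected degree of three already commits the prior to a global factor. If that is not intended, one can raise $\delta$ until $c_*(\delta)>c$, or add vertex weights as in Theorem 1.

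The threshold also matters when $\pi_G$ is used to generate true precision matrices. For example, Vogels et al. (2024) use $\delta=1$ on random graphs with mean degree about $1$ and about $10$. Theorem 2 is asymptotic, but it places these designs on opposite sides of the transition.

We have not determined the behaviour at $c=c_*(\delta)$, the sharp threshold for a general scale matrix, or whether condensation occurs on $\mathbb Z^d$ for $d\ge3$.

# Supplemental Document

## A Proofs

### A.1 Proof of Lemma 3

Write $\mathbb E$ and $\mathbb E^\tau$ for expectations under $\pi_G$ and $\pi_G^\tau$. Put

$$
Z=\frac1{2p}\sum_y\big(\log\gamma_y-\mathbb E\log\chi_b^2\big),\qquad t=p\tau,\qquad k=\mathbb E^\tau Z.
$$

Then $\mathbb EZ=0$, and $\pi_G^\tau$ is proportional to $e^{tZ}\pi_G$. The cumulant generating function of $Z$ is convex, so $k\geq 0$ and $\log\mathbb Ee^{tZ}\le tk$. Hence $\pi_G(Z>k+u)\le e^{-tu}$ for $u>0$, and

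$$
\mathbb E|Z|=2\,\mathbb EZ_+\le2k+2/t.
$$

Under $\pi_G^\tau$, Lemma 1(b) lets us couple $\gamma_y$ with a variable $\chi\sim\chi_b^2$ so that $\gamma_y\ge\chi$. Theorem 1 gives $\mathbb E^\tau(\gamma_y-\chi)=\tau+\mathbb E^\tau M_y$. Using $\log(1+u)\le\sqrt u$, the Cauchy–Schwarz inequality and $\mathbb E\chi^{-1}=1/\delta$, we get

$$
\mathbb E^\tau\log(\gamma_y/\chi)\le\big((\tau+\mathbb E^\tau M_y)/\delta\big)^{1/2}.
$$

Averaging over $y$ gives

$$
k\le\frac1{2\sqrt\delta}\Big(\tau+\frac1p\sum_y\mathbb E^\tau M_y\Big)^{1/2}.
$$

By Jensen's inequality, $\mathbb EZ^4$ is bounded in terms of $\delta$. So $\|Z\|_2\le\|Z\|_1^{1/3}\|Z\|_4^{2/3}\le C_\delta\|Z\|_1^{1/3}$.

Finally, (2.3) gives $\gamma_x\partial_{\gamma_x}\log\gamma_y=\rho_{xy}^2$ for all $y$. Apply (3.2) under $\pi_G$ with $F=Z$:

$$
\frac1p\sum_y\mathbb E\rho_{xy}^2=\mathbb E[(\gamma_x-b)Z]\le\sqrt{2b}\,\|Z\|_2.
$$

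Averaging over $x$ completes the proof. ∎

### A.2 Proof of Lemma 4

Let $P^\circ$ be the law under which $H\sim\mathcal G(p-1,q)$, $\Omega_H\sim\pi_H^\tau$, and $N$ is an independent set containing each vertex independently with probability $q$. Write $\mathbb E_H$ for expectation over $\Omega_H$ with $H$ and $N$ fixed. Limits are in $P^\circ$-probability on $\mathcal H$. By Lemma 1(a), each moment of $\Omega_{uu}$ under $P^\circ$ is bounded in $p$.

Integrate out $(g,\gamma_x)$. The marginals of $\widetilde P$ and $Q$ then have the following densities with respect to $P^\circ$:

$$
\widetilde D=\frac Y{\mathbb E_HY},\quad\text{where }\ Y=|\rho'_N|^{-1/2}\prod_{u\in N}w'_u,\qquad\text{and}\qquad D=\frac{\prod_{u\in N}w'_u}{\prod_u(1-q+qw'_u)}.
$$

*Step 1: the covariance bound.* By Lemma 2(a),

$$
\lambda_{\max}(C_H)/p\le C\Big(p^{-2}\sum_{u,v}\mathbb E_H\big[\gamma'_u\gamma'_v(\rho'_{uv})^4\big]\Big)^{1/2}.
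$$

This tends to $0$, by the Cauchy–Schwarz inequality, the moment bounds and $\mathbb E[1_{\mathcal H}m']\to0$.

Since $\mathbb E_Hw'_u=1$, it follows that $q\sum_u(w'_u-1)\to0$. Also $q^2\sum_u(w'_u-1)^2\to0$. So the denominator of $D$ tends to $1$.

*Step 2: the neighbours decouple.* The size of $N$ is bounded in probability. The sum $\sum_{u\ne v\in N}(\rho'_{uv})^2$ has conditional mean at most $(pq)^2m'$ given $(H,\Omega_H)$. Hence $\rho'_N-I\to0$.

List $N$ in random order as $u_1,u_2,\dots$, and put $Y_j=\prod_{i<j}w'_{u_i}$. Then

$$
\mathbb E_HY_{j+1}-\mathbb E_HY_j=\operatorname{Cov}_H(Y_j,w'_{u_j}),\qquad \sum_u\operatorname{Cov}_H(Y_j,w'_u)^2\le\lambda_{\max}(C_H)\operatorname{Var}_HY_j.
$$

Given its predecessors, $u_j$ is uniform on $p-j$ vertices. Moreover, $\operatorname{Var}_HY_j$ is bounded in probability. So each increment tends to $0$, and $\mathbb E_H\prod_{u\in N}w'_u\to1$.

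*Step 3: uniform integrability.* We have $(\Sigma'_N)^{-1}\preceq\Omega_N$. Together with Hadamard's inequality, this gives

$$
\prod_{u\in N}\gamma'_u\le|\Sigma'_N|^{-1}\le\prod_{u\in N}\Omega_{uu}.
$$

By Jensen's inequality and Lemma 1(b),

$$
\mathbb E_H|\Sigma'_N|^{-1/2}\ge\exp\big(\tfrac12|N|\,\mathbb E\log\chi_b^2\big).
$$

Note that $\widetilde D=|\Sigma'_N|^{-1/2}/\mathbb E_H|\Sigma'_N|^{-1/2}$. So for each $k$, both $Y$ and $\widetilde D$ are bounded in $L^2(P^\circ)$ on $\{|N|\le k\}$. Also $\widetilde P(|N|>k)=P^\circ(|N|>k)$. Hence $\widetilde D$ is uniformly integrable.

*Step 4: conclusion.* By Step 2, the nonnegative variable $Y-\prod_{u\in N}w'_u$ tends to $0$. By Step 3, it does so in $L^1$ on $\mathcal H\cap\{|N|\le k\}$. Therefore $\mathbb E_HY\to1$ and $\widetilde D-D\to0$.

The two laws give $\mathcal H$ the same probability, and $(\widetilde D-D)_+\le\widetilde D$. Thus

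$$
\int_{\mathcal H}|\widetilde D-D|\,dP^\circ=2\int_{\mathcal H}(\widetilde D-D)_+\,dP^\circ\to0.
$$

Finally, the conditional law of $(g,\gamma_x)$ is $N(0,(\rho'_N)^{-1})\otimes\chi^2_{b+\tau+1}$ under $\widetilde P$, and $N(0,I)\otimes\chi^2_{b+1}$ under $Q$. Their total variation distance tends to $0$, by Step 2 and $\tau\to0$. By uniform integrability, its integral against $\widetilde D$ over $\mathcal H$ tends to $0$ as well. ∎

### A.3 Proof of Lemma 5

Let $W_1,W_2,\dots$ be independent copies of $W$, and put $\Pi_\ell=W_1\cdots W_\ell$. Let $\mathbb E^*$ denote expectation after each factor is tilted by $W^s/\theta$. Then

$$
\mathbb E\min(\Pi_\ell,1)=\theta^\ell\,\mathbb E^*\min\big(\Pi_\ell^{1-s},\Pi_\ell^{-s}\big).
$$

Since $s$ minimizes the moment function on $[0,1]$, we have $\mathbb E^*\log W=0$ if $s<1$, and $\mathbb E^*\log W\le0$ if $s=1$. In both cases, the law of large numbers shows that the last expectation is at least $e^{-o(\ell)}$. Since $c\theta>1$, we can choose $\ell$, and then $K_0\ge1$, such that

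$$
c^\ell\,\mathbb E\big[\min(\Pi_\ell,1);\ W_1,\dots,W_\ell\le K_0\big]\ge2.
$$

Put $\varphi_0(t)=1-e^{-t}$, and define $\mathcal Lf(t)=c\,\mathbb E[f(Wt);\,W\le K_0]$. For $u>0$,

$$
\min(u,1)\,\varphi_0(t)\le\varphi_0(ut)\le\max(u,1)\,\varphi_0(t).
$$

The first inequality gives $\mathcal L^\ell\varphi_0\ge2\varphi_0$. Define

$$
\varphi=\sum_{j=0}^{\ell-1}2^{-j/\ell}\mathcal L^j\varphi_0.
$$

Then $\varphi\ge\varphi_0$, and

$$
\mathcal L\varphi=2^{1/\ell}\big(\varphi-\varphi_0+\tfrac12\mathcal L^\ell\varphi_0\big)\ge2^{1/\ell}\varphi.
$$

Moreover, $\varphi(t)=\int\varphi_0(at)\,\nu(da)$ for a finite measure $\nu$ on $(0,K_0^\ell]$. So $\varphi$ is bounded, increasing and concave, and (a) holds.

For (b), put $\bar h=\sum_uq_u\varphi(X_u)$ and $v(a)=\sum_uq_u\varphi_0(aX_u)$. If $a\le K_0^{\ell+1}$, then $v(a)\le K_0^{\ell+1}\bar h$. For such $a$,

$$
\mathbb E\,\varphi_0\Big(a\sum_{u\in N}X_u\Big)=1-\prod_u\big(1-q_u\varphi_0(aX_u)\big)\ge1-e^{-v(a)}\ge\big(1-K_0^{\ell+1}\bar h\big)v(a).
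$$

Replace $a$ by $aW$, and integrate over $\nu$ and over $\{W\le K_0\}$. When $K_0^{\ell+1}\bar h\le1$, this gives

$$
\mathbb E\,\varphi\Big(W\sum_{u\in N}X_u\Big)\ge\frac{1-K_0^{\ell+1}\bar h}c\sum_uq_u\mathcal L\varphi(X_u)\ge\big(1-K_0^{\ell+1}\bar h\big)\,2^{1/\ell}\,\frac{\bar h}c.
$$

Choose $h_0$ so small that $\kappa=(1-K_0^{\ell+1}h_0)2^{1/\ell}>1$. ∎

### A.4 Proof of Theorem 5

Integrating out the column of $x$ gives

$$
I_G=I_H\,2^{b/2}\Gamma(b/2)\,(2\pi)^{|N|/2}\,\mathbb E_{\pi_H}|\Sigma'_N|^{-1/2}.
$$

Let $A=N\cup\{x\}$ and $y\notin A$. Then $|\Sigma'_{N\cup\{y\}}|=|\Sigma'_N|\operatorname{Var}(y\mid A)$. Under $\pi_G$, the matrix $\Omega_H$ has density proportional to $|\Sigma'_N|^{-1/2}\pi_H$. Hence

$$
T_{xy}(G)=\mu^{-1}\,\mathbb E_{\pi_G}\big[\operatorname{Var}(y\mid A)^{-1/2}\big].
$$

Since $1/\Omega_{yy}\le\operatorname{Var}(y\mid A)\le\Sigma_{yy}(1-\rho_{xy}^2)$,

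$$
1+\tfrac12\,\mathbb E_{\pi_G}[w_y\rho_{xy}^2]\le T_{xy}(G)\le\mu^{-1}\sqrt{b+d_y}.\tag{A.1}
$$

Take $x=1$ and $y=2$. These vertices are non-adjacent with probability tending to one, so Theorem 2 also applies to $G-12$.

Suppose that $c<c_*$. We have

$$
1-\frac{\operatorname{Var}(y\mid A)}{\Sigma_{yy}}\le\operatorname{tr}(\rho_A^{-1})\sum_{u\in A}\rho_{yu}^2,\qquad \operatorname{tr}(\rho_A^{-1})\le\sum_{u\in A}\Omega_{uu}\Sigma_{uu}.
$$

The trace is bounded in probability, by Lemma 1. The vertices outside $A$ are exchangeable, and the average of $\sum_{u\in A}\rho_{yu}^2$ over such $y$ is at most $|A|\lambda_{\max}(\rho)/(p-|A|)$. This tends to $0$ by Theorem 2(a).

So $\operatorname{Var}(y\mid A)^{-1/2}-\sqrt{\gamma_y}\to0$ in probability. Both terms are at most $\sqrt{\Omega_{yy}}$, which is bounded in $L^2$. Hence $T\to1$ in $L^1$, and $\mathbb E\log T\to0$.

Suppose that $c>c_*$. Theorem 2(b) gives $\liminf\mathbb E\rho_{12}^2>0$. Since $w_2$ has a fixed law with no atom at $0$, we also have $\liminf\mathbb E[w_2\rho_{12}^2]>0$. Now $\mathbb E_{\pi_G}[w_2\rho_{12}^2]\le1$, and $\log(1+u/2)\ge u/3$ on $[0,1]$. So (A.1) gives $\liminf\mathbb E\log T>0$.

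Finally, let $F(G)=\log(I_G/\widehat I_G)$. This function vanishes on the empty graph, and it increases by $\log T_{xy}\ge0$ when the edge $xy$ is added. Differentiating $\mathbb EF$ in the edge probability gives

$$
\frac1p\,\mathbb EF=\frac{p-1}{2p}\int_0^c\mathbb E_{c'}\log T\,dc',
$$

where $\mathbb E_{c'}$ refers to $\mathcal G(p,c'/p)$. By (A.1), the integrand is nonnegative and bounded uniformly in $p$.

If $c<c_*$, dominated convergence gives $\mathbb EF/p\to0$. Since $F\ge0$, this proves (a).

If $c>c_*$, Fatou's lemma gives $\liminf\mathbb EF/p>0$. The Efron–Stein inequality and (A.1) give

$$
\operatorname{Var}F\le\binom p2\,\frac cp\,\mathbb E(\log T)^2=O(p).
$$

Chebyshev's inequality now proves (b). ∎
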